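\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4wide}

\newtheorem{Pro}{Proposition}[subsection]
\newtheorem{Le}[Pro]{Lemma}
\newtheorem{Th}[Pro]{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Pro]{Remark}
\newtheorem{Exm}[Pro]{Example}

\def\set{\mathscr{S}}
\def\Qc{\mathfrak{Qc}}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\m{\mathfrak m}
\def\O{\mathcal O}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\I{\mathcal I}
\def\St{\mathsf{St}}
\def\id{\mathsf{id}}
\DeclareMathOperator\Spec{\mathsf{Spec}}
\DeclareMathOperator\Proj{\mathsf{Proj}}
\DeclareMathOperator\End{\mathsf{End}}
\DeclareMathOperator\Hom{\mathsf{Hom}}

\begin{document}

\title{Topos points and reconstruction of monoid schemes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a quasi-projective monoid scheme. Pirashvili proved that the points of the topos $\Qc(X)$ of quasi-coherent sheaves are the stalk functors, and that $\Qc(X)$ determines $X$. We give a short proof of both statements. A single finite product of sheaves shows that every topos point comes from an affine open subscheme, so no projective geometry is needed.

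The proof applies to every quasi-compact and quasi-separated monoid scheme whose stalks have finitely generated maximal ideals. For the reconstruction of $X$, the condition on the stalks can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Monoid schemes, which go back to Kato \cite{kato} and Deitmar \cite{deitmar}, are glued from prime spectra of commutative monoids. An ordinary noetherian scheme can be recovered from its abelian category of quasi-coherent sheaves, by a theorem of Gabriel \cite{gabriel}. Rosenberg and Gabber extended this to quasi-separated schemes, see \cite{brandenburg}. For a monoid scheme $X$ the corresponding category $\Qc(X)$ is a topos, and one can try to recover $X$ from its topos points.

This was done by Pirashvili in \cite{points}. His main theorem says that every point of $\Qc(X)$ is a stalk functor when $X=\Spec(M)$ with $M/M^\times$ finitely generated, and more generally when $X$ is quasi-projective. As a consequence, quasi-projective monoid schemes with equivalent topoi are isomorphic. These are Theorems 5.2.10 and 7.5.3, Corollary 7.5.4 and Theorem 7.5.5 of \cite{points}.

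The passage from affine to quasi-projective schemes in \cite{points} is long. It uses the topos of graded sets over a graded monoid $M_*$, a graded version of the affine theorem, and the extension of sections after twisting by line bundles. It then presents $\Qc(\Proj(M_*))$ as a localisation of the graded topos and determines which points survive. The sequel \cite{rec} reconstructs $X$, under a noetherian hypothesis, by classifying the localising subcategories of $\Qc(X)$ and computing their centres. It quotes the classification of points from \cite{points}, still for quasi-projective $X$, and we know of no other proof of that classification.

We replace this passage by one observation, Lemma \ref{product}. Let $U_1,\dots,U_n$ cover $X$, and let $\A_i\subseteq\B_i$ be an equality on $U_i$. Then $\B_1\times\dots\times\B_n$ is the union of the subsheaves $\B_1\times\dots\times\A_i\times\dots\times\B_n$. A topos point preserves this union, so it must turn one of the inclusions $\A_i\subseteq\B_i$ into an equality. It follows that the point comes from one of the $U_i$.

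Since no embedding of $X$ is involved, the hypotheses become weaker. Let $X$ be quasi-compact and quasi-separated. Theorem \ref{main} says that the points of $\Qc(X)$ are exactly the stalks, provided the maximal ideal of each $\O_{X,x}$ is finitely generated. Theorem \ref{reconstruction} says that $\Qc(X)$ determines $X$ even without this proviso. We have not found either statement in this generality in the literature.

Several of the ideas are not ours. Lemma \ref{affine} is a condensed form of Pirashvili's affine argument \cite[Section 5.2]{points}, and recovering $\O_{X,x}$ as the endomorphisms of a point is also his idea. Lemma \ref{product} is an instance of a known principle, that a point of a finite union of subtopoi lies in one of them (compare \cite[Expos\'e IV, \S9]{sga}). The union displayed above is the usual pushout product, whose relation to intersections of topologies appears in \cite[Section 3.4]{abfj}. We prove all of these steps here. Apart from elementary facts about sheaves and fractions, we rely only on the theorems of Giraud and Diaconescu. We do not treat the separate results of \cite{points} on $s$-noetherian generators and on free monoids.

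Section \ref{prelim} fixes the terminology and checks that $\Qc(X)$ is a topos. Its points are classified in Section \ref{points}, and $X$ is recovered from them in Section \ref{recover}.

\section{The topos of a monoid scheme}\label{prelim}

The material of this section is standard in nature. Monoids are commutative and need not have a zero. We write $\set$ for the category of sets and $\set_M$ for that of $M$-sets.

\subsection{Preliminaries on topoi}

By Giraud's theorem \cite[Appendix]{mm}, a locally small category with colimits and finite limits is a (Grothendieck) topos if it has a set of generators and satisfies the following exactness conditions: colimits are stable under pullback, coproducts are disjoint, and epimorphisms and equivalence relations are effective.

We identify a \emph{point} of a topos with its inverse image functor. Thus a point is a functor to $\set$ preserving colimits and finite limits; the right adjoint exists automatically. Such a functor also preserves monomorphisms, epimorphisms and images.

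By Diaconescu's theorem \cite[Theorems VII.5.2 and VII.6.3]{mm}, the points of $\set_M$ are, up to isomorphism, the functors $(-)\otimes_MA$, where the $M$-set $A$ is \emph{filtered}. This means:
\begin{itemize}
\item[(F1)] Every finite subset of $A$, including the empty one, lies in $Mc$ for some $c\in A$.
\item[(F2)] If $ma=m'a$, where $m,m'\in M$ and $a\in A$, then $a=tc$ for some $c\in A$ and some $t\in M$ with $mt=m't$.
\end{itemize}

\subsection{Monoid schemes}

An ideal of $M$, possibly empty, is \emph{prime} if its complement is a submonoid. The space $\Spec(M)$ of prime ideals has the basis $D(h)=\{\p\mid h\notin\p\}$, and its structure sheaf takes the value $M_h$ on $D(h)$. A \emph{monoid scheme} is a space $X$ with a sheaf of monoids $\O_X$ which is locally of this form. We write $\O_x=\O_{X,x}$ for the stalk and $\m_x$ for its ideal of non-invertible elements.

We write $y\leq x$ if every neighbourhood of $x$ contains $y$. This is a partial order, given on $\Spec(M)$ by inclusion. Every affine open has a greatest element, its maximal ideal, and is contained in each neighbourhood of that element.

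We say that $X$ is \emph{qcqs} if it is quasi-compact and the intersection of any two affine opens is quasi-compact.

The finiteness conditions of \cite{points} are as follows. A monoid $M$ is \emph{almost finitely generated} if it is generated by $M^\times$ and finitely many elements $e_1,\dots,e_k$. A monoid scheme is \emph{quasi-projective} if it is isomorphic to an open subscheme of $\Proj(M_*)$, where the graded monoid $M_*$ is generated by an almost finitely generated monoid $M_0$ and finitely many elements $f_1,\dots,f_n$ of degree one. It is \emph{$s$-noetherian} if it has a finite open cover by spectra of monoids all of whose ideals are finitely generated.

\begin{Le}\label{finite}
Suppose that $X$ is the spectrum of an almost finitely generated monoid, or quasi-projective, or $s$-noetherian. Then $X$ is qcqs and every $\m_x$ is a finitely generated ideal.
\end{Le}

\begin{proof}
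In the first case, a prime ideal is generated by the $e_i$ it contains. So $X$ is a finite space and every $\m_x$ is finitely generated. These two properties pass to finite unions of open subschemes and to open subschemes. This settles the second case, because $\Proj(M_*)$ is covered by the spectra of the monoids $M_{(f_i)}$ of fractions of degree zero, and $M_{(f_i)}$ is generated by the image of $M_0$ and the $f_l/f_i$. In the third case $X$ is a noetherian space, and $\m_x$ is a localisation of a finitely generated ideal.
\end{proof}

\subsection{Quasi-coherent sheaves}

An $M$-set $B$ defines a sheaf $\tilde B$ on $\Spec(M)$ with $\tilde B(D(h))=B_h$. A sheaf of $\O_X$-sets $\F$ is \emph{quasi-coherent} if it is locally of this form. It then has this form on every affine open $V$, as one sees by looking near the greatest element of $V$. Hence $\Qc(\Spec(M))\simeq\set_M$, and quasi-coherence means that the canonical maps
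\begin{equation}\label{qc}
\F(V)_h\longrightarrow\F(D(h)),\qquad V\text{ affine open},\quad h\in\O_X(V),
\end{equation}
are bijective. Localisation commutes with colimits and finite limits. So these exist in $\Qc(X)$, are computed on each affine open separately, and are preserved by the stalk functors
$$\St_x:\Qc(X)\to\set,\qquad\F\mapsto\F_x.$$

\begin{Pro}\label{topos}
For any monoid scheme $X$, the category $\Qc(X)$ is a topos and each $\St_x$ is a point of it.
\end{Pro}

\begin{proof}
The functors $\St_x$ jointly reflect isomorphisms, so $\Qc(X)$ inherits Giraud's exactness conditions from $\set$. For the generators we imitate Gabber's argument for ordinary schemes \cite[Tag 077K]{stacks}.

Let $\kappa$ be an infinite cardinal bounding the size of $\coprod_V\O_X(V)$, where $V$ runs through the affine opens. Let $\F\in\Qc(X)$. For each $V$ and $h$ as in \eqref{qc}, choose a map $\F(D(h))\to\F(V)$ sending every fraction to one of its numerators. Take any section over an affine open and close it under these maps, restriction to affine opens, and the action of $\O_X$. There are at most $\kappa$ operations, so we obtain at most $\kappa$ sections. They form subsets $\G(V)\subseteq\F(V)$ with $\G(V)_h=\G(D(h))$, that is, a quasi-coherent subsheaf. Hence the sheaves with at most $\kappa$ sections over affine opens generate $\Qc(X)$, and they form a set up to isomorphism.
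\end{proof}

The next lemma is proved as for ordinary schemes; compare \cite[Lemma 4.3.1]{points}.

\begin{Le}\label{push}
Let $X$ be qcqs and $j:U\to X$ an affine open. The restriction $j^*:\Qc(X)\to\Qc(U)$ has a right adjoint $j_*$ with $j^*j_*=\id$, and the unit $\F\to j_*j^*\F$ is an isomorphism on $U$.
\end{Le}

\begin{proof}
All this holds for sheaves of $\O_X$-sets, with $(j_*\G)(V)=\G(U\cap V)$. We only have to check \eqref{qc} for $j_*\G$ when $\G$ is quasi-coherent. Write $U\cap V$ as a finite union of sets $D(g_i)$, with $g_i\in\O_X(V)$. Then $\G(U\cap D(h))$ is the equaliser of
$$\prod_i\G(D(g_i))_h\rightrightarrows\prod_{i,k}\G(D(g_ig_k))_h.$$
As localisation commutes with finite limits, this equaliser is $\G(U\cap V)_h$.
\end{proof}

\section{The points of the topos $\Qc(X)$}\label{points}

In this section $X$ is a qcqs monoid scheme. We move a topos point to an affine open, identify it there, and finally compare the stalk functors with one another.

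\subsection{Reduction to an affine open}

\begin{Le}\label{product}
Let $U_1,\dots,U_n$ be an open cover of $X$ and $P$ a point of $\Qc(X)$. There is an index $i$ such that $P$ inverts every morphism which is an isomorphism on $U_i$.
\end{Le}

\begin{proof}
Suppose not. For each $i$ there is then a morphism $u:\F\to\G$, invertible on $U_i$, such that $P(u)$ is not surjective or not injective. In the first case consider the image of $u$ in $\G$, and in the second the diagonal in $\F\times_\G\F$. Either way we get quasi-coherent sheaves $\A_i\subseteq\B_i$ which agree on $U_i$, and an element $b_i\in P(\B_i)\setminus P(\A_i)$. The morphism
$$\coprod_{i=1}^n\ \B_1\times\dots\times\A_i\times\dots\times\B_n\ \longrightarrow\ \B_1\times\dots\times\B_n$$
is an epimorphism, since its $i$-th component is invertible on $U_i$. So $P$ takes it to a surjection. But $P$ preserves coproducts and finite products, and $(b_1,\dots,b_n)$ is not in the image.
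\end{proof}

\begin{Pro}\label{chart}
Every point $P$ of $\Qc(X)$ is isomorphic to $\F\mapsto\F(U)\otimes_MA$, for some affine open $U=\Spec(M)$ and some filtered $M$-set $A$.
\end{Pro}

\begin{proof}
Apply Lemma \ref{product} to a finite affine cover, and let $j:U\to X$ be the open that it provides. Then $P$ inverts the unit of Lemma \ref{push}, so $P\simeq(Pj_*)j^*$. The functor $Pj_*$ preserves finite limits because $P$ and $j_*$ do. It preserves colimits because $\varinjlim j_*\G_\lambda\to j_*\varinjlim\G_\lambda$ is an isomorphism on $U$ for any diagram $(\G_\lambda)$, and hence is inverted by $P$. Thus $Pj_*$ is a point of $\Qc(U)\simeq\set_M$, and Diaconescu's theorem applies.
\end{proof}

\subsection{Filtered $M$-sets}

\begin{Le}\label{affine}
Let $A$ be a filtered $M$-set and put $\p=\{f\in M\mid fA\neq A\}$.
\begin{itemize}
\item[i)] The set $\p$ is a prime ideal, and the action of $M$ on $A$ extends to $M_\p$.
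\item[ii)] If $\p A\neq A$, then $A\simeq M_\p$.
\item[iii)] If the ideal $\p M_\p$ of $M_\p$ is finitely generated, then $\p A\neq A$.
\end{itemize}
\end{Le}

\begin{proof}
i) We have $1\notin\p$, and $fgA=A$ if and only if $fA=gA=A$. So $\p$ is prime. It remains to see that each $s\notin\p$ acts injectively. Let $sb=sb'$. By (F1), $b=mc$ and $b'=m'c$. By (F2), $c=td$ with $smt=sm't$. Since $sA=A$, we can write $d=se$. Then $b=mtse=m'tse=b'$.

ii) Take $a\in A\setminus\p A$, so that $a=tc$ always forces $t\notin\p$. Consider the map $M_\p\to A$, $r\mapsto ra$. Given $b\in A$, (F1) yields $a=tc$ and $b=mc$, whence $b=\frac mta$. So the map is surjective. If $\frac msa=\frac{m'}sa$, then (F2) yields $a=tc$ with $mt=m't$, whence $\frac ms=\frac{m'}s$. So it is injective.

iii) Choose generators $f_1,\dots,f_k\in\p$ of $\p M_\p$. By i), $\p A=\bigcup_if_iA$. Pick $b_i\in A\setminus f_iA$, and use (F1) to find $a$ with all $b_i\in Ma$. Then $a$ lies in none of the $M$-subsets $f_iA$.
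\end{proof}

\subsection{Stalk functors and the classification}

For $y\leq x$, let $\rho_{xy}:\St_x\to\St_y$ be the canonical map on germs.

\begin{Le}\label{stalks}
Let $x,y\in X$.
\begin{itemize}
\item[i)] One has $y\leq x$ if and only if $\St_y$ inverts every morphism that $\St_x$ inverts.
\item[ii)] If $y\leq x$, every natural transformation $\theta:\St_x\to\St_y$ equals $r\cdot\rho_{xy}$ for a unique $r\in\O_y$. In particular, $\End(\St_x)=\O_x$.
\end{itemize}
\end{Le}

\begin{proof}
i) If $y\leq x$, then $\F_y=\F_x\otimes_{\O_x}\O_y$ naturally in $\F$, and the condition holds. Now suppose that some neighbourhood of $x$ misses $y$. Let $\I\subseteq\O_X$ consist of the sections whose germ at $y$ is not invertible, with no condition on opens missing $y$. This sheaf is quasi-coherent, since it equals $\tilde\q$ on an affine open in which $y$ is the prime $\q$. We have $\I_x=\O_x$ and $\I_y\neq\O_y$, so the condition fails.

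ii) Let $j:\Spec(M)\to X$ be an affine open in which $x$ and $y$ are the primes $\p\supseteq\q$. Both stalk functors invert $\F\to j_*j^*\F$. So $\theta$ is determined by its values on the sheaves $j_*\tilde B$, which are maps $\theta_B:B_\p\to B_\q$, natural in the $M$-set $B$. Put $r=\theta_M(1)$. Naturality for $M\to B$, $m\mapsto mb$, gives $\theta_B(\frac b1)=r\frac b1$. Naturality for multiplication by $s\notin\p$ then gives $\theta_B(\frac bs)=r\frac bs$. The element $r$ is unique, being the value of $\theta$ on $1\in\St_x(\O_X)$.
\end{proof}

\begin{Th}\label{main}
Let $X$ be a qcqs monoid scheme such that every ideal $\m_x$ is finitely generated. Then $x\mapsto\St_x$ is a bijection from $X$ to the set of isomorphism classes of points of $\Qc(X)$. In particular, this holds if $X$ is the spectrum of an almost finitely generated monoid, if $X$ is quasi-projective, and if $X$ is $s$-noetherian.
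\end{Th}

\begin{proof}
Write a point $P$ as in Proposition \ref{chart}, and let $x\in U$ be the prime $\p$ of Lemma \ref{affine}. Since $\p M_\p=\m_x$ is finitely generated, that lemma gives $A\simeq M_\p$. Hence
$$P(\F)\simeq\F(U)\otimes_MM_\p=\F_x,$$
naturally in $\F$. If $\St_x\simeq\St_y$, then $x\leq y\leq x$ by part i) of Lemma \ref{stalks}, so $x=y$. The last assertion follows from Lemma \ref{finite}.
\end{proof}

\begin{Rem}
For $X=\Spec(M)$ the bijection is an isomorphism of monoids, as in \cite[Theorem 5.2.10]{points}. Here filtered $M$-sets are multiplied by the tensor product, and the product of $\p$ and $\q$ is the largest prime $\mathfrak r\subseteq\p\cap\q$. Indeed, $M_\p\otimes_MM_\q=T^{-1}M$ for $T=(M\setminus\p)(M\setminus\q)$. This equals $M_{\mathfrak r}$, because $M\setminus\mathfrak r$ is the set of divisors of elements of $T$.
\end{Rem}

\begin{Exm}
Some hypothesis on the stalks is needed, as the work of Connes and Consani \cite{cc} shows. Let $M$ be the positive integers under multiplication, and $A$ the positive rationals with square-free denominator. Then $A$ is filtered, $\p=M\setminus\{1\}$ and $\p A=A$. So $A$ is not isomorphic to any $M_\q$.
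\end{Exm}

\section{Recovering $X$ from $\Qc(X)$}\label{recover}

Lemma \ref{stalks} expresses the order of $X$ and the monoids $\O_x$ through the stalk functors. We now single out these functors among all points and reassemble $X$.

\subsection{Recognising the stalk functors}

Call a point $P$ of a topos \emph{principal} if there are an object $\F$ and an element $v\in P(\F)$ such that the map $\End(P)\to P(\F)$, $e\mapsto e(v)$, is bijective.

The next lemma is only needed beyond the range of Theorem \ref{main}, since within that range all points are stalks. It is close in spirit to Vezzani's result that a local flat epimorphism of monoids is an isomorphism \cite{vezzani}.

\begin{Le}\label{principal}
Let $X$ be qcqs. A point of $\Qc(X)$ is isomorphic to a stalk functor if and only if it is principal.
\end{Le}

\begin{proof}
For $\St_x$, take $\F=\O_X$ and $v=1$, and use part ii) of Lemma \ref{stalks}.

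Conversely, write a principal point $P$ as in Proposition \ref{chart}. By part ii) of Lemma \ref{affine}, it is enough to show that $\p A\neq A$. Suppose that $\p A=A$. Then $v\in\F(U)\otimes_MA$ can be written as $fw$, with $f\in\p$ and $w\in P(\F)$. Moreover, $w=e(v)$ for some $e\in\End(P)$. Multiplication by $f$ is also an endomorphism of $P$, and $f\circ e$ fixes $v$. Hence $f\circ e=\id$. So $f$ acts surjectively on $P(\O_X)=A$, contrary to $f\in\p$.
\end{proof}

\subsection{The reconstruction theorem}

For schemes of finite type, the following fact is \cite[Proposition 2.11]{chww}.

\begin{Le}\label{poset}
A monoid scheme $X$ is determined up to isomorphism by the poset $(X,\leq)$, the monoids $\O_x$ and the homomorphisms $\rho_{xy}:\O_x\to\O_y$ for $y\leq x$.
\end{Le}

\begin{proof}
The subspace $X_z=\{y\mid y\leq z\}$ is homeomorphic to $\Spec(\O_z)$. So its topology has as a basis the sets $\{y\leq z\mid\rho_{zy}(f)\in\O_y^\times\}$, for $f\in\O_z$. Every affine open is some $X_z$. Therefore $V\subseteq X$ is open if and only if $V\cap X_z$ is open in $X_z$ for all $z$, and this determines the topology.

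For $V$ open, taking germs identifies $\O_X(V)$ with $\varprojlim_{x\in V}\O_x$. Indeed, a compatible family $(r_x)$ gives a section $r_z\in\O_z=\O_X(X_z)$ on each affine open $X_z\subseteq V$. The germs of these sections are the given $r_x$, so they glue uniquely.
\end{proof}

\begin{Th}\label{reconstruction}
Two qcqs monoid schemes $X$ and $Y$ are isomorphic if and only if the categories $\Qc(X)$ and $\Qc(Y)$ are equivalent. In particular, this holds for quasi-projective monoid schemes.
\end{Th}

\begin{proof}
One direction is clear. Let $\Phi:\Qc(Y)\to\Qc(X)$ be an equivalence. Then $P\mapsto P\Phi$ is an equivalence between the categories of points, under which principal points correspond. By Lemma \ref{principal} and part i) of Lemma \ref{stalks}, there is an isomorphism of posets $\varphi:X\to Y$ with $\St_x\Phi\simeq\St_{\varphi(x)}$. Fixing these isomorphisms of functors, we get bijections
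$$\Hom(\St_x,\St_y)\simeq\Hom(\St_{\varphi(x)},\St_{\varphi(y)})$$
compatible with composition. For $x=y$ they are isomorphisms of monoids $\O_{X,x}\simeq\O_{Y,\varphi(x)}$.

Let $y\leq x$ and $r\in\O_x=\End(\St_x)$. Then $\rho_{xy}(r)$ is the only element $r'\in\End(\St_y)$ such that
$$\theta\circ r=r'\circ\theta\qquad\text{for all }\theta:\St_x\to\St_y.$$
Indeed, it has this property by part ii) of Lemma \ref{stalks}, and uniqueness follows by taking $\theta=\rho_{xy}$ and evaluating at $1\in\St_x(\O_X)$. This description uses only composition, and it holds equally on $Y$. So our isomorphisms of stalks commute with the maps $\rho$, and $X\simeq Y$ by Lemma \ref{poset}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abfj} M. Anel, G. Biedermann, E. Finster and A. Joyal, \emph{Left-exact localizations of $\infty$-topoi III: The acyclic product}, arXiv:2308.15573.

\bibitem{sga} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 1}, Lecture Notes in Math. 269, Springer, 1972.

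\bibitem{brandenburg} M. Brandenburg, \emph{Rosenberg's reconstruction theorem (after Gabber)}, arXiv:1310.5978.

\bibitem{cc} A. Connes and C. Consani, \emph{Geometry of the arithmetic site}, Adv. Math. 291 (2016), 274--329.

\bibitem{chww} G. Corti\~nas, C. Haesemeyer, M. E. Walker and C. Weibel, \emph{Toric varieties, monoid schemes and cdh descent}, J. Reine Angew. Math. 698 (2015), 1--54; arXiv:1106.1389.

\bibitem{deitmar} A. Deitmar, \emph{Schemes over $\mathbb F_1$}, in: Number Fields and Function Fields---Two Parallel Worlds, Progr. Math. 239, Birkh\"auser, 2005, 87--100.

\bibitem{gabriel} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962), 323--448.

\bibitem{kato} K. Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994), 1073--1099.

\bibitem{mm} S. Mac Lane and I. Moerdijk, \emph{Sheaves in Geometry and Logic}, Springer, 1992.

\bibitem{points} I. Pirashvili, \emph{Topos points of quasi-coherent sheaves over monoid schemes}, Math. Proc. Cambridge Philos. Soc., published online 2019; arXiv:1611.02211. Our numbering refers to the arXiv text.

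\bibitem{rec} I. Pirashvili, \emph{Reconstruction theorem for monoid schemes}, arXiv:2002.04336.

\bibitem{stacks} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{stacks.math.columbia.edu}.

\bibitem{vezzani} A. Vezzani, \emph{Deitmar's versus To\"en--Vaqui\'e's schemes over $\mathbb F_1$}, Math. Z. 271 (2012), 911--926; arXiv:1005.0287.

\end{thebibliography}

\end{document}
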